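\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cZ{{\mathcal Z}}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\lra{\longrightarrow}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}

\newcommand\proof{{\noindent {\em Proof}.}\hspace{2mm}}
\newcommand\qed{{\hfill $\Box$}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Residues and the integrable systems of a cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iliev and Manivel attached two algebraic integrable systems to a general cubic
fourfold $X$. Their fibers are the intermediate jacobians of the cubic fivefolds
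through $X$, and of the quadric sections of $X$. We give a short proof of both
results, valid for every smooth $X$. When the equation $C$ of a fivefold moves in
the direction $x_0A$, we attach to this motion the residue of $A\Omega/C^3$. This
identifies the tangent space to the moduli space with $H^{3,2}$. One
differentiation under the integral sign shows that the periods are closed
one-forms, so the symplectic form of the cotangent bundle descends to the
relative intermediate jacobian. Quadric sections are treated in the same way.
\end{abstract}

\section{Introduction}

\subsection*{1.1 Background}

A family of complex abelian varieties $\cJ\to B$ over a smooth base is an
{\it algebraic completely integrable Hamiltonian system} (ACIHS) if $\cJ$ carries
an algebraic symplectic form for which the fibers are Lagrangian. Donagi and
Markman found that the intermediate jacobians of the smooth hyperplane sections
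of a cubic fourfold $X\subset\PP^5$ form such a system, see \S 8 in \cite{DM}.

One can also go up in dimension. A smooth cubic fivefold $Z\subset\PP^6$ has an
intermediate jacobian
$$J(Z)=H^{3,2}(Z)^*/H_5(Z,\ZZ),$$
which is a principally polarized abelian variety of dimension $21$. The smooth
cubics with $Z\cap\PP^5=X$, up to projective transformations fixing $\PP^5$
pointwise, have a moduli space $\cM$ of the same dimension. The main theorem of
Iliev and Manivel is the following (Theorem 13 in \cite{IM}; we use the numbering
of the preprint):

\smallskip
{\it For $X$ general, the jacobians $J(Z)$ form an ACIHS over an open subset of
$\cM$.}
\smallskip

\noindent
By a symplectic reduction along the nodal cubics they obtain a second ACIHS,
made of the intermediate jacobians of the quadric sections of $X$ (Theorem 17 in
\cite{IM}). We know of three approaches to the main theorem.

\smallskip
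{\bf 1}. The original proof maps the surface $F_2(Z)$ of planes in $Z$ to the
symplectic fourfold $F(X)$ of lines in $X$ \cite{BD}, and shows that the image is
Lagrangian. It then uses the unobstructedness of Lagrangian deformations, the
theorem of \cite{DM} on their relative Picard variety, and Collino's Abel-Jacobi
isomorphism \cite{Col}. A locus $\cH_a$ in the Hilbert scheme of $F(X)$ stands in
for the moduli space.

\smallskip
{\bf 2}. Laza, Sacc\`a and Voisin construct a closed two-form by transporting a
generator of $H^{3,1}(X)$ through a correspondence, see \S 1 in \cite{LSV}, and
also \cite{LLX}. This applies to quadric sections too, and shows that the form
extends to any smooth compactification. Nondegeneracy needs a separate argument.

\smallskip
{\bf 3}. The shortest proof, and the closest to ours, is due to Markushevich
\cite{Ma2}, who follows his earlier work \cite{Ma1}. It covers every smooth $X$
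and all of $\cM$. He constructs an isomorphism $T_{[Z]}\cM\simeq H^{3,2}(Z)$ and
checks that its periods are closed one-forms, which suffices by a criterion of
\cite{DM}. The isomorphism is a contraction with a class in
$H^1(\Omega^4_Z(\log X))$. Establishing its properties involves the cohomology of
the sheaves $\Omega_Z^j(k)$, the deformation theory of the pair $(Z,X)$, a
cup-product computation, and the Gauss-Manin connection of the variation of mixed
Hodge structure on $H^5(Z\setminus X)$.

\subsection*{1.2 Summary of the results}

We keep the criterion used in {\bf 3}, whose proof takes a few lines, and replace
the rest of the argument by one formula. Let $x_0$ be an equation of $\PP^5$ in
$\PP^6$. The equation $C$ of $Z$ can move in the directions $x_0A$, where $A$ is a
quadratic form, and we set
$$\theta(x_0A)=\Res\frac{A\,\Omega}{C^3},\qquad
\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\cdots\wedge\widehat{dx_i}\wedge\cdots\wedge dx_6.$$
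This induces an isomorphism $T_{[Z]}\cM\simeq H^{3,2}(Z)$, by Griffiths'
classical description of the cohomology of a single hypersurface. Its periods are
closed because the derivative of $A/C^3$ in the direction $x_0A'$ is
$-3x_0AA'/C^4$, which is symmetric in $A$ and $A'$. We get:

\smallskip
{\it For every smooth cubic fourfold $X$, the relative intermediate jacobian is
an ACIHS over the whole of $\cM$}, see Theorem \ref{main}.
\smallskip

\noindent
The proof consists of Lemma \ref{crit} and Proposition \ref{key}. Lemma
\ref{alg} adds the general fact that a symplectic form obtained in this way is
algebraic, and not only holomorphic.

If $P$ is the equation of $X$ and $Q$ that of a quadric, the same argument with
$A/(P^2Q)$ in place of $A/C^3$ gives the second system, with no degeneration:

\smallskip
{\it For every smooth $X$, the intermediate jacobians of its transverse
intersections with smooth quadrics form an ACIHS}, see Theorem \ref{second}.
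\smallskip

Section 4 is not used in these proofs. It checks that the surfaces parameterized
by $\cH_a$ correspond to points of $\cM$. We do not treat singular fibers, and we
do not compare our symplectic forms with the earlier ones.

\section{Revisiting the integrability criterion}

\subsection*{2.1 The symplectic form}

Let $\cZ\to B$ be a smooth projective family of relative dimension $n=2m+1$ over
a smooth variety. Suppose that the fibers satisfy $H^{n-2}(Z_b,\CC)=0$ and
$H^n(Z_b,\CC)=H^{m+1,m}\oplus H^{m,m+1}$. Let $E$ be the Hodge bundle, with
fibers $H^{m+1,m}(Z_b)$. Integration maps the groups $H_n(Z_b,\ZZ)$ onto a family
of lattices $\Lambda\subset E^*$. The relative intermediate jacobian
$$\pi:\cJ=E^*/\Lambda\lra B$$
is a family of principally polarized abelian varieties.

Consider a morphism of holomorphic bundles $\theta:TB\to E$. Each locally
constant family of classes $\gamma\in H_n(Z_b,\ZZ)$ defines, locally on $B$, a
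holomorphic one-form
$$\alpha_\gamma(v)=\int_\gamma\theta(v).$$
We call these one-forms the {\it periods} of $\theta$. The next lemma is the
criterion of Donagi and Markman, see \S 7 in \cite{DM} or \S 1 in \cite{Ma1}.

\begin{lemm}\label{crit}
If $\theta$ is an isomorphism and its periods are closed, then it determines a
holomorphic symplectic form $\sigma$ on $\cJ$, for which the fibers and the zero
section are Lagrangian.
\end{lemm}

\proof The transpose of $\theta$ identifies $E^*$ with the cotangent bundle
$p:T^*B\to B$, and the local sections of $\Lambda$ with the forms
$\alpha_\gamma$. Translation by a one-form $\alpha$ adds $p^*\alpha$ to the
Liouville form of $T^*B$, so it adds $p^*d\alpha$ to the canonical symplectic
form. The latter is therefore invariant under $\Lambda$ and descends to $\cJ$.
The fibers and the zero section are Lagrangian because they are so in $T^*B$.
\qed

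\subsection*{2.2 Algebraicity}

The bundle $E$ is an algebraic subbundle of the de Rham bundle $H^n_{dR}(\cZ/B)$.
We use two standard facts. First, a polarized holomorphic family of abelian
varieties over a smooth variety is canonically an abelian scheme (a consequence
of Borel's theorem, see 4.4.3 in \cite{De2}). Second, Gauss-Manin connections are
regular, and a horizontal holomorphic morphism between algebraic bundles with
regular flat connections is algebraic (II.7.9 and II.5.9 in \cite{De1}). Thus
$\cJ$ is algebraic, and so is the natural isomorphism
$H^n_{dR}(\cZ/B)\simeq H^1_{dR}(\cJ/B)$, which identifies $E$ with
$\pi_*\Omega^1_{\cJ/B}$.

\begin{lemm}\label{alg}
In Lemma \ref{crit}, if $\theta$ is algebraic then so is $\sigma$.
\end{lemm}

\proof Let $\cK\subset\pi_*\Omega^2_{\cJ}$ be the coherent algebraic sheaf of
two-forms whose pull-backs to the fibers and to the zero section vanish.
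Contracting with lifts of tangent vectors to $B$, and restricting to the fibers,
we get a morphism $\cK\to\Omega^1_B\otimes E$. It is injective, since a form in
the kernel comes from $B$ and vanishes on the zero section.

By GAGA for the proper map $\pi$, the form $\sigma$ is a holomorphic section of
$\cK$. By construction its image is $\pm\theta$. So the algebraic section of
$(\Omega^1_B\otimes E)/\cK$ defined by $\theta$ vanishes analytically, hence
vanishes. This means that $\sigma$ is an algebraic section of $\cK$. \qed

\section{Application: The two systems of a cubic fourfold}

Let $W=\CC^7$, with coordinates $x_0,\ldots,x_6$, and let $V\subset W$ be the
hyperplane $x_0=0$. We fix a smooth cubic $X\subset\PP V$, with equation
$P(x_1,\ldots,x_6)=0$.

Recall that if $\phi$ is a closed form on the complement of a smooth divisor, its
residue is the cohomology class on the divisor defined by
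\begin{equation}\label{tube}
\int_\gamma\Res\phi=\frac1{2\pi i}\int_{\tau(\gamma)}\phi .
\end{equation}
Here $\tau(\gamma)$ is the tube over the cycle $\gamma$, that is, its preimage in
the boundary of a tubular neighborhood of the divisor. Residue maps also exist in
relative algebraic de Rham cohomology, so the residues of an algebraic family of
rational forms vary algebraically.

\subsection*{3.1 Cubic fivefolds through the fourfold}

\subsubsection*{3.1.1 The moduli space}

A smooth cubic $Z\subset\PP W$ with $Z\cap\PP V=X$ has a unique equation $C$ in
the affine space $P+x_0\Sym^2W^*$. These equations form an open subset $U$, which
contains $P+x_0^3$. The group $G\subset GL(W)$ of transformations fixing $V$
pointwise acts on $U$, and $\cM=U/G$. The Lie algebra of $G$ is spanned by the
vector fields $x_0\,\partial/\partial x_i$. Hence the tangent space to the orbit
of $C$ is
\begin{equation}\label{orbit}
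x_0\Big\langle\frac{\partial C}{\partial x_0},\ldots,
\frac{\partial C}{\partial x_6}\Big\rangle\ \subset\ x_0\Sym^2W^*=T_CU.
\end{equation}

To describe the quotient, write $G=V\rtimes\CC^*$ and
$$C=P+x_0q+x_0^2\ell+cx_0^3,\qquad (q,\ell,c)\in\Sym^2V^*\oplus V^*\oplus\CC.$$
The substitution $x\mapsto x+x_0v$, for $v\in V$, changes $q$ into
$q+\partial_vP$. The six partial derivatives of $P$ are independent, so exactly
one such substitution brings $q$ into a fixed $15$-dimensional complement of
their span. The remaining $\CC^*$ acts on $(q,\ell,c)$ with weights $1,2,3$, and
the origin gives a singular cubic. So $\cM$ is open in the weighted projective
space $\PP(1^{15},2^6,3)$, a description due to \cite{LLX}.

Setting one weighted coordinate equal to $1$ gives a smooth $21$-dimensional
subvariety $B\subset U$ for which the action map $G\times B\to U$ is \'etale. We
regard $\cM$ as the orbifold with these charts $B$. On the dense open set where
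the stabilizers are trivial, it is an ordinary smooth variety.

\subsubsection*{3.1.2 Residues and their periods}

We use the following theorem of Griffiths, see \cite{Gr} or \S 6.1 in \cite{Vo}.
We write $\Fil^p$ for the Hodge filtration, and define $\Omega$ on any projective
space as in \S 1.2.

\smallskip
{\bf (G)} \ {\it Let $Z\subset\PP^{n+1}$ be a smooth hypersurface with equation
$C$ of degree $d$, and let $R$ be the quotient of the polynomial ring by the
partial derivatives of $C$. For $A$ of degree $e=(k+1)d-n-2$, the residue of
$A\Omega/C^{k+1}$ lies in $\Fil^{n-k}H^n_{prim}(Z)$, and this induces an
isomorphism $R_e\simeq\Fil^{n-k}/\Fil^{n-k+1}$.}
\smallskip

\noindent
For a cubic fivefold $e=3k-4$, which is negative for $k=0,1$. So $\Fil^4=0$, and
we are in the setting of \S 2.1. For $k=2$ we get $R_2\simeq\Fil^3=H^{3,2}(Z)$.
Define an algebraic morphism $\theta:TU\to E$ by
$$\theta_C(x_0A)=\Res\frac{A\,\Omega}{C^3},\qquad A\in\Sym^2W^*.$$

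\begin{prop}\label{key}
The map $\theta_C$ is onto, and its kernel is the tangent space to the orbit of
$C$. Moreover $\theta$ is $G$-equivariant, and its periods are closed.
\end{prop}

\proof The first assertion is {\bf (G)} combined with (\ref{orbit}).

For $g\in G$ we have $g^*x_0=(\det g)x_0$ and $g^*\Omega=(\det g)\Omega$, so
$\Omega/x_0$ is invariant. The image of a tangent vector $\dot C$ by $\theta_C$ is
the residue of $(\dot C/C^3)(\Omega/x_0)$. Hence $\theta$ is equivariant.

Finally, fix $C_0\in U$ and a $5$-cycle $\gamma$ in the cubic $Z_0=\{C_0=0\}$.
The compact cycle $\Gamma=\tau(\gamma)$ avoids all the cubics $Z$ close to $Z_0$.
A small isotopy of $\PP W$ carries $Z_0$ to $Z$, so $\Gamma$ is homologous in
$\PP W\setminus Z$ to the tube over the parallel transport of $\gamma$. By
(\ref{tube}), for $C$ near $C_0$ we have
$$\alpha_\gamma(x_0A)=\frac1{2\pi i}\int_\Gamma\frac{A\,\Omega}{C^3},$$
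with $\Gamma$ independent of $C$. The derivative of this function of $C$ in the
direction $x_0A'$ is
$$-\frac3{2\pi i}\int_\Gamma\frac{x_0AA'\,\Omega}{C^4}.$$
It is symmetric in $A$ and $A'$. Since $x_0A$ and $x_0A'$ are constant vector
fields on an affine space, this says that $d\alpha_\gamma=0$. \qed

\begin{theo}\label{main}
Let $X$ be any smooth cubic fourfold. Then the intermediate jacobians of the
smooth cubic fivefolds through $X$ form an ACIHS $\cJ\to\cM$, whose zero section
is Lagrangian.
\end{theo}

\proof The tangent spaces to a chart $B\subset U$ are complementary to those of
the orbits. By Proposition \ref{key}, $\theta$ restricts to an algebraic
isomorphism $TB\to E_{|B}$ with closed periods, so Lemmas \ref{crit} and
\ref{alg} apply over $B$.

A change of charts is locally of the form $C\mapsto g(C)^*C$ with $g(C)\in G$,
and $g(C)$ identifies the two cubics. Its differential is $g(C)^*$, up to a
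vector tangent to the orbit. Since $\theta$ is equivariant and kills such
vectors, it is preserved by changes of charts. The symplectic forms that it
determines therefore glue. \qed

\medskip\noindent {\it Remark}.
If $\Gamma$ also avoids $\PP V$, then $\alpha_\gamma$ is the differential of the
function
$$C\longmapsto-\frac1{4\pi i}\int_\Gamma\frac{\Omega}{x_0C^2}.$$
So $\Omega/(x_0C^2)$ provides action variables, as the holomorphic volume form
does for the Calabi-Yau systems of \cite{DM}, and the logarithmic class does in
\cite{Ma2}. It plays the role of a Seiberg-Witten differential, compare
\cite{Be}.

\subsection*{3.2 Quadric sections of the fourfold}

Now let $B\subset\PP(\Sym^2V^*)=\PP^{20}$ be the set of smooth quadrics
$M=\{Q=0\}$ that meet $X$ transversally. The intersection $Y=X\cap M$ is a Fano
threefold of genus four. Since $H^1(Y,\CC)=H^{3,0}(Y)=0$, we are again in the
setting of \S 2.1. With $\Omega$ now taken on $\PP V$, let
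$$\theta_Q(A)=\Res_Y\Res_M\frac{A\,\Omega}{P^2Q}\ \in H^3(Y,\CC),
\qquad A\in\Sym^2V^*.$$

\begin{lemm}\label{quad}
The map $\theta_Q$ induces an isomorphism $\Sym^2V^*/\CC Q\simeq H^{2,1}(Y)$.
\end{lemm}

\proof By adjunction, the first residue identifies
$\Sym^2V^*/\CC Q=H^0(\cO_M(2))$ with $H^0(\Omega^4_M(2Y))$. For the second one we
run the usual proof of {\bf (G)} on $M$. On the complement of a smooth divisor,
the Hodge filtration is computed by the order of the pole, see 3.1.11 and 3.2.13
in \cite{De2}. Here this says that $\Fil^3H^4(M\setminus Y)$ is the first
hypercohomology group of the complex $d:\Omega^3_M(Y)\to\Omega^4_M(2Y)$, placed
in degrees $0$ and $1$. Hence an exact sequence
$$H^0(\Omega^3_M(Y))\to H^0(\Omega^4_M(2Y))\to\Fil^3H^4(M\setminus Y)
\to H^1(\Omega^3_M(Y)).$$
Now $\Omega^3_M(Y)\simeq TM(-1)$. By the Euler sequence, $T\PP^5(-1)_{|M}$ has
$H^0=V$ and $H^1=0$. The normal sequence
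$$0\lra TM(-1)\lra T\PP^5(-1)_{|M}\lra\cO_M(1)\lra0$$
then identifies the two outer groups with the kernel and the cokernel of the map
$V\to V^*$, $v\mapsto\partial_vQ$. Both vanish because $M$ is smooth.

Finally, the residue sequence
$$H^4(M)\lra H^4(M\setminus Y)\lra H^3(Y)(-1)\lra H^5(M)=0$$
is an exact sequence of mixed Hodge structures, so it remains exact on $\Fil^3$.
As $\Fil^3H^4(M)=0$, the residue maps $\Fil^3H^4(M\setminus Y)$ isomorphically
onto $\Fil^2H^3(Y)=H^{2,1}(Y)$. \qed

\begin{theo}\label{second}
Let $X$ be any smooth cubic fourfold. Then the intermediate jacobians
$J(X\cap M)$ form an ACIHS over the set $B$ of smooth quadrics $M$ transverse to
$X$.
\end{theo}

\proof The class $\theta_Q(A)$ is unchanged when $Q$ and $A$ are multiplied by
the same scalar. So by Lemma \ref{quad} it defines an algebraic isomorphism
$\theta:TB\to E$. We can check that the periods are closed on the cone over $B$.

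Let $\Gamma\subset\PP V\setminus(X\cup M)$ be the tube over the tube
$\tau(\gamma)\subset M\setminus Y$. By transversality, $M$ is carried to any
nearby quadric by a small isotopy preserving $X$. So, as before, we can keep
$\Gamma$ fixed when $Q$ moves slightly, and
$$\alpha_\gamma(A)=\frac1{(2\pi i)^2}\int_\Gamma\frac{A\,\Omega}{P^2Q},\qquad
\partial_{A'}\big(\alpha_\gamma(A)\big)
=-\frac1{(2\pi i)^2}\int_\Gamma\frac{AA'\,\Omega}{P^2Q^2}.$$
The last expression is symmetric in $A$ and $A'$, so $d\alpha_\gamma=0$. We
conclude by Lemmas \ref{crit} and \ref{alg}. \qed

\section{Complement: The surface of planes}

This section only serves to match $\cM$ with the parameter space used in
\cite{IM}. Suppose that $X$ contains no plane, as is the case for $X$ general.
Intersection with $\PP V$ then defines a morphism $i_Z:F_2(Z)\to F(X)$, and the
points of $\cH_a$ are surfaces $i_Z(F_2(Z))$ with $Z$ and $F_2(Z)$ smooth. In the
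preprint version of \cite{IM}, $i_Z$ is taken to be an embedding. The published
version corrects this: for general $Z$, it is an isomorphism onto its image only
outside a finite set, see \cite{Mb}. So we only assume that $i_Z$ is birational
onto its image.

Let $S$ be the tautological bundle on $G(3,W)$, and $\cQ=W/S$. Computations close
to the next one can be found in \cite{Mb}.

\begin{lemm}\label{bott}
If $F_2(Z)$ is a smooth surface, then $H^0(F_2(Z),\cQ)=W$, and no quadric
contains all the planes of $Z$.
\end{lemm}

\proof The Koszul complex resolves the ideal of $F_2(Z)$ by the bundles
$K_k=\wedge^k\Sym^3S$, for $1\le k\le10$. So it is enough to prove that
$$H^j(K_k\otimes\cQ)=0\ \text{ for } j\le k,\qquad
H^{k-1}(K_k\otimes\Sym^2S^*)=0.$$
By Bott's theorem \cite{Bo}, a product of Schur powers
$\Sigma^\mu\cQ\otimes\Sigma^\lambda S$ can have $H^j\ne0$ only if the sequence
$(\mu,\lambda)+(6,5,\ldots,0)$ has distinct entries, with exactly $j$ pairs in
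increasing order.

In the first case the sequence is $(7,5,4,3,\lambda_1+2,\lambda_2+1,\lambda_3)$,
and $\lambda$ is the exponent of a product of $k$ distinct cubic monomials in
three variables. If $\lambda_3\ge3$, then $j\ge11$. If $\lambda_3\le2$ and
$\lambda_2\ge2$, then $k\le6$ and $j\ge7$. If $\lambda_2\le1$, then $k\le3$ and
$\lambda_1+2\ge3k$, so that $j\ge3$, with $j=4$ when $k=3$. Thus $j>k$ in all
cases.

In the second case the sequence is $(6,5,4,3,\lambda_1+2,\lambda_2+1,\lambda_3)$,
with $\lambda_1\le10$ and $|\lambda|=3k-2=3j+1$. The possible values $j=0,4,8$
force $|\lambda|\le0,12,22$ respectively, a contradiction. \qed

\begin{prop}
Let $Z$ and $Z'$ be smooth cubic fivefolds through $X$, whose varieties of planes
are smooth surfaces mapped birationally onto their images in $F(X)$. These images
coincide if and only if $Z$ and $Z'$ define the same point of $\cM$.
\end{prop}

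\proof The image is constant on $G$-orbits, since $G$ fixes $V$. For the
converse, note that on $F_2(Z)$ the bundle $T=S\cap V$ is the pull-back of the
tautological bundle of $F(X)$, and that $\cQ=V/T$. Moreover $x_0$ trivializes
$S/T$, so $i_Z^*\cO(1)$ is ample and $i_Z$ is finite. Hence $F_2(Z)$ is the
normalization of its image.

If the two images coincide, we thus get an isomorphism $F_2(Z)\simeq F_2(Z')$
which identifies the two bundles $\cQ$ as quotients of $V$. By Lemma \ref{bott},
it induces on global sections an element $g\in G$. Each plane is the kernel of
the evaluation $W\to\cQ$ at the corresponding point, so $g$ carries the planes of
$Z$ onto those of $Z'$. The equations of $g(Z)$ and $Z'$ then differ by $x_0A$,
where the quadratic form $A$ vanishes on all these planes. By Lemma \ref{bott}
again, $A=0$. \qed

\medskip
So these surfaces and the corresponding points of $\cM$ determine each other.
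Under this identification, the family $J(\cH_a)$ of \cite{IM} is a restriction of
the family $\cJ\to\cM$ of Theorem \ref{main}.

\end{document}
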